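\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\nset}{\mathbb{N}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\cset}{\mathbb{C}}
\newcommand{\pset}{\mathbb{P}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\AJ}{\mathrm{AJ}}

\title[Carath\'eodory Numbers from Interpolation]{Moment Problems on algebraic Varieties: Carath\'eodory Numbers from Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of di~Dio and Kummer for the Carath\'eodory number of the truncated moment problem on a real algebraic variety. In dimension at least two, interpolation on one arc and Vandermonde matrices take the place of totally real complete intersections, regular sequences and their Hilbert functions. This gives an asymptotically larger lower bound, and it needs no hypothesis on the singularities. It also covers varieties that are not arithmetically Cohen--Macaulay, where the original argument has a gap. The case of curves is derived directly from Abel's theorem.
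\end{abstract}

\maketitle

\noindent
\textbf{Key words:} truncated moment problem, Carath\'eodory number, algebraic variety, interpolation, Robinson's sextic

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Richter's Theorem \cite{richter}, finitely many moments of a positive measure can always be reproduced by finitely many atoms. The number of atoms needed in the worst case is the Carath\'eodory number. For bounds on it, and for some of the few known exact values, see \cite{rs,dds,ddk,ghk,bbs}.

Let $\cX\subset\rset^n$ be an algebraic set of dimension $k>0$ whose projective closure $V$ is irreducible and smooth in codimension one, and let $P$ be the Hilbert polynomial of $V$. The main theorem of di~Dio and Kummer \cite[Thm.\ 4.5]{ddk} says that, for all large $d$, the Carath\'eodory number $\cat_\cX(2d)$ for polynomials of degree at most $2d$ on $\cX$ satisfies
\begin{equation}\label{eq:main}
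P(2d)-k\cdot P(d)+\binom k2\quad\leq\quad\cat_\cX(2d)\quad\leq\quad P(2d)-1.
\end{equation}
Their proof of the lower bound starts from Scheiderer's theorem on totally real divisors \cite{scheiderer}. From it they construct $k$ forms of degree $d$ whose common zeros on $V$ are all real. They then use Bertini's and Krull's theorems to arrange that the forms are a regular sequence generating a radical ideal, and they compute the Hilbert function of this ideal. These two properties force the homogeneous coordinate ring of $V$ to be Cohen--Macaulay, which is not among the hypotheses. For a product of two elliptic curves the construction has too few points to give \eqref{eq:main}, see Example~\ref{exm:abelian}. For $\cX=\rset^n$ there is no such problem, and Gonz\'alez-Maz\'on, Hubard and Karasev \cite{ghk} gave a direct proof of that case from the Combinatorial Nullstellensatz.

We prove \eqref{eq:main} in full (Theorem~\ref{thm:main}). For $k\geq2$ the idea is to prove more, so that no exact computation on $V$ is needed. On $\rset^k$, Robinson's sextic beats the lower bound in \eqref{eq:main} by a constant factor (Section~\ref{sec:affine}). With this margin, a map $\cX\to\rset^k$ whose fibres over some open set are only \emph{mostly} real suffices to carry the bound over to $\cX$. Such a map is obtained by interpolating alternating signs along an arc (Section~\ref{sec:varieties}). The result is
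\[\liminf_{d\to\infty}\frac{\cat_\cX(2d)}{P(2d)}\quad\geq\quad 1-\frac{k}{2^k}+\frac1{6^k},\]
whatever the singularities of $V$ (Theorem~\ref{thm:higher}). This argument uses neither Scheiderer's theorem nor regular sequences, and of Bertini's Theorem only the irreducibility statement. For $k=1$ there is no margin, and we prove the required case of Scheiderer's theorem from Abel's theorem.

Several ingredients are known. Lower bounds from finite zero sets, in particular from grids, appear in \cite{dds,rs,ddk}, and slicing $V$ by nearby parallel linear spaces appears in \cite[Lem.\ 4.2]{ddk}. Substituting univariate polynomials into Robinson's sextic \cite{robinson} to produce many zeros is an idea of Choi, Lam and Reznick \cite{clr}; see \cite{bdim} for better constructions in the plane. The upper bound is Fenchel's connectedness argument \cite{fenchel}. For curves, filling a real torus in the Jacobian by sums of real points is the idea behind \cite{scheiderer}; see also \cite{bkp}. What we add is the transfer from $\rset^k$ to $\cX$ by interpolation, and the observation that Robinson's sextic pays for the loss in this transfer.

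\section{Preliminaries}

\subsection{Truncated Moment Problem}
For $\cX\subset\rset^n$ we write $\rset[\cX]_{\leq D}$ for the space of restrictions to $\cX$ of polynomials of degree at most $D$, and we put
\[h_\cX(D):=\dim\rset[\cX]_{\leq D}.\]
A \emph{moment functional} on this space is one given by integration against a positive measure on $\cX$. The evaluation at $x$ is denoted by $l_x$.

\begin{thm}[Richter \cite{richter}]\label{thm:richter}
Every moment functional on $\rset[\cX]_{\leq D}$ is a conic combination of finitely many $l_x$ with $x\in\cX$.
\end{thm}

The \emph{Carath\'eodory number} $\cat_\cX(D)$ is the least number of terms that suffices for all moment functionals. In a shortest representation the $l_x$ are linearly independent, since otherwise subtracting a multiple of a linear relation removes a term. Hence $\cat_\cX(D)\leq h_\cX(D)$.

All our lower bounds come from the following principle, cf.\ \cite[Thm.\ 18]{dds} and \cite[Prop.\ 8.5]{rs}.

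\begin{lem}\label{lem:zeros}
If $F\in\rset[\cX]_{\leq D}$ is nonnegative and its zero set $Z\subset\cX$ is finite, then $\cat_\cX(D)\geq h_Z(D)$.
\end{lem}
\begin{proof}
The $l_z$ with $z\in Z$ span a space of dimension $h_Z(D)$, and their conic hull has interior points in this space. So the conic hull contains an $L$ outside the finitely many subspaces spanned by fewer than $h_Z(D)$ of the $l_z$. Since $L(F)=0$, a representation of $L$ with positive coefficients can use only points of $Z$.
\end{proof}

We estimate $h_Z(D)$ by listing functions that are linearly independent on $Z$.

\begin{lem}\label{lem:fibres}
Let $\pi:Z\to S$ be a surjection of finite sets. If the functions $f_i:Z\to\rset$ are linearly independent on every fibre of $\pi$, and the functions $g_j:S\to\rset$ are linearly independent, then the products $f_i\cdot(g_j\circ\pi)$ are linearly independent on $Z$.
\end{lem}
\begin{proof}
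Restricting a relation $\sum c_{ij}f_i\cdot(g_j\circ\pi)=0$ to the fibre over $u$ gives $\sum_jc_{ij}g_j(u)=0$ for all $i$. This holds for every $u\in S$, so all $c_{ij}$ vanish.
\end{proof}

An \emph{$m$-grid} is a product of $m$-element subsets of $\rset$. By Vandermonde's determinant and Lemma~\ref{lem:fibres}, the monomials $x^\alpha$ with all $\alpha_i<m$ are linearly independent on every $m$-grid.

\subsection{Algebraic Geometry}\label{sec:ag}
Let $\cX\subset\rset^n$ be infinite, and let $V$ be its Zariski closure in the complex projective space $\pset^n$. Suppose that $V$ is irreducible of dimension $k$ and degree $e$, with Hilbert polynomial $P$. Then
\begin{equation}\label{eq:hilbert}
h_\cX(D)=P(D)=\frac{e}{k!}D^k+O(D^{k-1})\qquad\text{for large } D.
\end{equation}
Apart from this, and the fact that a real algebraic set has finitely many connected components \cite[Thm.\ 2.4.5]{bcr}, we use only the following classical results.

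\begin{thm}[Bertini, see {\cite[Thm.\ 6.10, Cor.\ 6.11]{jouanolou}}]\label{thm:bertini}
For all tuples $(\ell_1,\dots,\ell_{k-1})$ in a nonempty Zariski open set of tuples of complex linear forms, $V\cap\{\ell_1=\dots=\ell_{k-1}=0\}$ is an irreducible curve of degree $e$.
\end{thm}

\begin{thm}\label{thm:abel}
Let $V\subset\pset^n$ be a smooth irreducible curve of genus $g$, and let $\omega=(\omega_1,\dots,\omega_g)$ be a basis of its holomorphic $1$-forms.
\begin{enumerate}[i)]
\item \textup{(Abel, see \cite[\S\S 20, 21]{forster})} The periods of $\omega$ form a full lattice $\Lambda\subset\cset^g$. A divisor $E=\sum_i(p_i-q_i)$ is principal if and only if $\AJ(E):=\sum_i\int_{q_i}^{p_i}\omega$ is zero in $\cset^g/\Lambda$.
\item \textup{(\cite[Ex.\ II.5.9(b)]{hartshorne})} For large $D$, every section of $\cO_V(D)$ is the restriction of a form of degree $D$. In particular these sections form a space of dimension $P(D)$.
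\end{enumerate}
\end{thm}

\section{Carath\'eodory Numbers on affine Space}\label{sec:affine}

Let $w_k(d)$ be the number of $\alpha\in\{0,\dots,d-1\}^k$ with $|\alpha|\leq2d$. Among the $\alpha\in\nset_0^k$ with $|\alpha|\leq 2d$, there are $\binom{k+d}{k}$ with a given entry at least $d$, there is one with two given entries at least $d$, and there is none with three. By inclusion and exclusion,
\begin{equation}\label{eq:grid}
w_k(d)=\binom{k+2d}{k}-k\binom{k+d}{k}+\binom k2=\frac{2^k-k}{k!}\,d^k+O(d^{k-1}).
\end{equation}
This already gives the lower bound in \eqref{eq:main} for $\rset^k$ and every $d$, as in \cite[Thm.\ 5.2]{ddk} and \cite{ghk}.

\begin{prop}\label{prop:grid}
For all $k,d\geq1$ we have $\cat_{\rset^k}(2d)\geq w_k(d)$.
\end{prop}
\begin{proof}
The zero set of $\sum_i(x_i-1)^2\cdots(x_i-d)^2$ is a $d$-grid, on which the monomials counted by $w_k(d)$ are linearly independent. Apply Lemma~\ref{lem:zeros}.
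\end{proof}

For $k=2$ and $d=3$ this grid has nine points. Robinson's sextic \cite{robinson} has ten zeros.

\begin{lem}\label{lem:robinson}
There is a nonnegative $r\in\rset[u_1,u_2]_{\leq6}$ whose zero set $T$ is finite and lies on no curve of degree at most $3$.
\end{lem}
\begin{proof}
Put $(a,b,c)=(x^2,y^2,z^2)$ and consider the form
\begin{align*}
R(x,y,z)&=a(a-b)(a-c)+b(b-a)(b-c)+c(c-a)(c-b)\\
&=(a-b)^2(a+b-c)+c(a-c)(b-c).
\end{align*}
By symmetry we may assume $a\geq b\geq c\geq0$. Then $R\geq0$, with equality exactly if $a=b$ and $c\in\{0,a\}$. So the real projective zeros of $R$ are the ten points
\[(1:\pm1:\pm1),\quad(1:\pm1:0),\quad(1:0:\pm1),\quad(0:1:\pm1).\]
The space of cubic forms vanishing at these points is invariant under sign changes of the variables. If it is nonzero, it therefore contains $xyz$ or, after permuting the variables, a nonzero form $x(\lambda x^2+\mu y^2+\nu z^2)$. Evaluation at $(1,1,1)$, $(1,1,0)$ and $(1,0,1)$ excludes both. Now dehomogenize $R$ with respect to a real line that misses the ten points.
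\end{proof}

\begin{prop}\label{prop:gain}
For $k\geq2$ and $m\geq1$ there is a nonnegative polynomial $F$ on $\rset^k$ of degree at most $6m$ whose zero set $Z$ is finite and satisfies
\[h_Z(6m)\quad\geq\quad w_k(3m)+\frac{m^k}{k!}.\]
\end{prop}
\begin{proof}
The polynomial $G(u)=r(u_1,u_2)+\sum_{i=3}^k(u_i^3-u_i)^2$ has the zero set $S=T\times\{-1,0,1\}^{k-2}$. By Lemmas~\ref{lem:robinson} and~\ref{lem:fibres}, the monomials $u^\beta$ with $\beta$ in
\[B:=\{\beta\in\nset_0^k\,|\,\beta_1+\beta_2\leq3\ \text{and}\ \beta_3,\dots,\beta_k\leq2\}\]
are linearly independent on $S$. Let $p$ be a large multiple of $(t-1)\cdots(t-m)$, so that the fibres of $\pi(x):=(p(x_1),\dots,p(x_k))$ over $S$ are $m$-grids. Put $F=G\circ\pi$, so that $Z=\pi^{-1}(S)$. By Lemma~\ref{lem:fibres}, the polynomials $x^\alpha\pi(x)^\beta$ with $\alpha\in\{0,\dots,m-1\}^k$ and $\beta\in B$ are linearly independent on $Z$. Their degrees are $|\alpha|+m|\beta|$. Let $\nu(j)$ be the number of $\alpha\in\{0,\dots,m-1\}^k$ with $|\alpha|+mj\leq6m$. Then
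\[h_Z(6m)\geq\sum_{\beta\in B}\nu(|\beta|),\qquad\text{while}\qquad w_k(3m)=\sum_{\beta\in\{0,1,2\}^k}\nu(|\beta|)\]
by division with remainder. Map $\{0,1,2\}^k$ to $B$ by sending $(2,2,\beta')$ to $(3,0,\beta')$ and fixing all other elements. This map is injective, does not increase $|\beta|$, and misses $(0,3,0,\dots,0)$. As $\nu$ is nonincreasing, the first sum exceeds the second by at least $\nu(3)$. Counting only the $\alpha$ with $|\alpha|<m$ gives $\nu(3)\geq\binom{m-1+k}{k}\geq m^k/k!$.
\end{proof}

\section{Carath\'eodory Numbers on algebraic Varieties}\label{sec:varieties}

Throughout this section $\cX\subset\rset^n$ is Zariski closed, and its projective closure $V$ is irreducible of dimension $k>0$ and degree $e$, with Hilbert polynomial $P$. We begin with the upper bound.

\begin{prop}\label{prop:upper}
If $\cX$ has fewer than $h_\cX(D)$ connected components, then $\cat_\cX(D)\leq h_\cX(D)-1$.
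\end{prop}
\begin{proof}
Suppose that a shortest representation $L=\sum_{i=1}^mc_il_{x_i}$ has $m=h_\cX(D)$ terms. Then the $c_il_{x_i}$ are a basis of the dual of $\rset[\cX]_{\leq D}$. If $b_1,\dots,b_m$ is the dual basis, then $l_x=\sum_ib_i(x)c_il_{x_i}$ for all $x\in\cX$. Evaluating at the constant $1$ shows that $b(x):=\max_ib_i(x)>0$. The $m$ closed sets $\{b_i=b\}$ cover $\cX$, and the $i$-th one contains $x_i$. As $\cX$ has fewer than $m$ components, some point $x$ lies in two of them. Then
\[L=\frac1{b(x)}\,l_x+\sum_{i=1}^m\Big(1-\frac{b_i(x)}{b(x)}\Big)c_il_{x_i}\]
is a conic combination with at most $m-1$ nonzero terms, a contradiction.
\end{proof}

For the lower bound in dimension $k\geq2$ we need maps to $\rset^k$ with almost as many real preimages as the B\'ezout number $e\cdot a^k$.

\begin{lem}\label{lem:sheets}
Let $k\geq2$. There is a constant $c$ such that for all large $a$ there is a map $\varphi:\cX\to\rset^k$ with components in $\rset[\cX]_{\leq a}$ whose fibres over a neighbourhood of $0$ are finite and have at least $a^{k-1}(ea-c)$ points.
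\end{lem}
\begin{proof}
Being Zariski dense in $V$, the set $\cX$ contains a smooth point of $V$, and near this point it is a $k$-dimensional manifold $M$. Consider the real affine maps $\ell:\rset^n\to\rset^{k-1}$ such that $\ell|_M$ is a submersion at one of its zeros. They form a nonempty open set in the Euclidean topology, so one of them lies in the Zariski open set of Theorem~\ref{thm:bertini}. For this $\ell$ and all $y$ near $0$, the section $C_y$ of $V$ by the projective closure of $\{\ell=y\}$ is an irreducible curve of degree $e$. By the implicit function theorem there is a chart $\gamma(y,t)$ of $M$, defined on a box around $0\in\rset^{k-1}\times\rset$, with $\ell(\gamma(y,t))=y$.

The arc $A$ traced by $\gamma(0,t)$ is infinite, hence Zariski dense in $C_0$. By \eqref{eq:hilbert} there is a constant $c$ with $h_A(a)=ea-c+1$ for large $a$. So there are parameters $t_0<\dots<t_{ea-c}$ such that polynomials of degree at most $a$ take arbitrary values at the points $\gamma(0,t_j)$. Choose such a polynomial $f$ with
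\[f(\gamma(0,t_j))=(-1)^j.\]
If $\varepsilon>0$ is small and all coordinates of $(y,s)$ lie in $(-\varepsilon,\varepsilon)$, then $f-s$ still alternates in sign at the points $\gamma(y,t_j)$. Thus $f-s$ has at least $ea-c$ zeros on $\cX\cap C_y$. It has only finitely many, because it does not vanish identically on the irreducible curve $C_y$.

Let $q$ be a univariate polynomial of degree $a$ with $a$ distinct roots in $(-\varepsilon,\varepsilon)$, and put $\varphi=(q(\ell_1),\dots,q(\ell_{k-1}),f)$. For $u$ near $0$, each equation $q(y_i)=u_i$ still has $a$ distinct roots in $(-\varepsilon,\varepsilon)$. Hence $\varphi^{-1}(u)$ is the disjoint union of $a^{k-1}$ of the finite sets just described.
\end{proof}

\begin{thm}\label{thm:higher}
If $k\geq2$, then
\[\liminf_{d\to\infty}\frac{\cat_\cX(2d)}{P(2d)}\quad\geq\quad1-\frac k{2^k}+\frac1{6^k}.\]
\end{thm}
\begin{proof}
Fix $a$ and $\varphi$ as in Lemma~\ref{lem:sheets}, and put $N=a^{k-1}(ea-c)$. For large $d$ let $m=\lfloor(2d-N)/(6a)\rfloor$, and take $F$ and $Z$ from Proposition~\ref{prop:gain}. After scaling the variables, $Z$ lies in the neighbourhood given by Lemma~\ref{lem:sheets}. Then $F\circ\varphi\in\rset[\cX]_{\leq2d}$ is nonnegative, and its zero set $Y=\varphi^{-1}(Z)$ is finite.

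Choose a linear form $\lambda$ that is injective on $Y$. Then $1,\lambda,\dots,\lambda^{N-1}$ are linearly independent on every fibre of $Y\to Z$. Multiply them with the pullbacks of a basis of $\rset[Z]_{\leq6m}$. The products have degree at most $N+6am\leq2d$, and they are linearly independent on $Y$ by Lemma~\ref{lem:fibres}. So Lemma~\ref{lem:zeros}, \eqref{eq:grid} and $3m=d/a+O(1)$ give
\[\cat_\cX(2d)\;\geq\;N\cdot h_Z(6m)\;\geq\;\Big(e-\frac ca\Big)\frac{2^k-k+3^{-k}}{k!}\,d^k+O(d^{k-1}).\]
Divide by $P(2d)\sim e\,2^kd^k/k!$. Then let $d\to\infty$, and afterwards $a\to\infty$.
\end{proof}

We turn to curves. The next lemma is a case of \cite[Cor.\ 2.10, Rem.\ 2.14]{scheiderer}.

\begin{lem}\label{lem:curve}
Let $V$ be a smooth curve and $H$ a hyperplane section. For all large $d$, the divisor $dH$ is linearly equivalent to a sum of $de$ distinct points of $\cX$.
\end{lem}
\begin{proof}
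Choose the basis $\omega$ in Theorem~\ref{thm:abel} to be defined over $\rset$, so that conjugate paths give conjugate integrals. Then $\lambda+\bar\lambda\in\Lambda$ for all $\lambda\in\Lambda$. Hence $\Lambda\cap\rset^g$ spans $\rset^g$, and it meets every sufficiently large ball in $\rset^g$.

Fix $p\in\cX$ and an open arc $I\subset\cX$ through $p$. Integration along $I$ defines
\[\sigma:I^g\to\rset^g,\qquad \sigma(t)=\sum_{j=1}^g\int_p^{t_j}\omega.\]
In a coordinate on $I$, the columns of the Jacobian matrix of $\sigma$ are the vectors $\omega(t_j)$. No nontrivial linear combination of the $\omega_i$ vanishes on $I$, so this matrix is invertible for some $t$. Call such $t$ \emph{regular}. By the inverse function theorem, the image of the regular points contains a ball $W$. Fix an integer $m\geq3$ such that $v+m\cdot W$ meets $\Lambda$ for every $v\in\rset^g$.

We may assume that $H$ is cut out by a real hyperplane through $p$ that misses the points of $V$ at infinity. Replace each pair of conjugate nonreal points in $H$ by $2p$. This gives an effective divisor $H'\geq p$ supported on $\cX$, and $\AJ(H'-H)$ is represented by some $v\in\rset^g$. For $d\geq mg$ choose a regular $t$ with $dv+m\sigma(t)\in\Lambda$. By Abel's theorem,
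\[dH\quad\sim\quad dH'-mg\cdot p+m(t_1+\dots+t_g),\]
and the right-hand side is effective and supported on $\cX$.

In particular, there are tuples $(z_1,\dots,z_{de})\in\cX^{de}$ with $\sum z_i\sim dH$ whose first three blocks of $g$ entries are regular points of $\sigma$. Take one with the fewest coincidences among its entries, and suppose that $z_i=z_j$ for some $i\neq j$. One of the three blocks contains neither position. Moving $z_i$ slightly along $\cX$ changes $\AJ(\sum z_i-dH)$ by a small real vector, and a small move of that block cancels the change. This keeps the blocks regular and creates no new coincidence, but it separates $z_i$ from $z_j$, a contradiction.
\end{proof}

We can now prove the theorem of di~Dio and Kummer.

\begin{thm}[{\cite[Thm.\ 4.5]{ddk}}]\label{thm:main}
Let $\cX\subset\rset^n$ be a Zariski closed set of dimension $k>0$ with irreducible projective closure $V$, and let $P$ be the Hilbert polynomial of $V$. Assume that the singular locus of $V$ has codimension at least $2$. Then for all large $d$,
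\[P(2d)-k\cdot P(d)+\binom k2\quad\leq\quad\cat_\cX(2d)\quad\leq\quad P(2d)-1.\]
For $k\geq2$ the assumption on the singular locus can be omitted.
\end{thm}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper}, since $\cX$ has finitely many components and $h_\cX(2d)=P(2d)\to\infty$.

By \eqref{eq:hilbert}, the claimed lower bound divided by $P(2d)$ tends to $1-k/2^k$. So for $k\geq2$ it follows from Theorem~\ref{thm:higher}.

For $k=1$ the curve $V$ is smooth. By Lemma~\ref{lem:curve} and Theorem~\ref{thm:abel}(ii), there is a complex form $f$ of degree $d$ whose zeros on $V$ are simple and form a set $Z\subset\cX$. The real polynomial $|f(1,x)|^2$ is nonnegative, has degree at most $2d$, and vanishes on $\cX$ exactly at $Z$. The sections of $\cO_V(2d)$ vanishing on $Z$ are the products of $f$ with sections of $\cO_V(d)$. Hence the matrix of values on $Z$ of the monomials of degree at most $2d$ has rank $P(2d)-P(d)$ over $\cset$, and so also over $\rset$. Lemma~\ref{lem:zeros} gives $\cat_\cX(2d)\geq h_Z(2d)=P(2d)-P(d)$.
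\end{proof}

The following example shows that the complete intersections used in \cite{ddk} do not suffice for Theorem~\ref{thm:main}. It plays no role in the proof.

\begin{exm}\label{exm:abelian}
Let $E\subset\pset^2$ be the elliptic curve $y^2=x^3-x$. Let $V\subset\pset^8$ be the Segre embedding of $E\times E$, and let $\cX\subset\rset^8$ be the product of the two real affine curves. Then $V$ is the projective closure of $\cX$. It is a smooth irreducible surface with $P(t)=(3t)^2$, so its degree is $18$. The lower bound in Theorem~\ref{thm:main} is
\[P(2d)-2P(d)+1=18d^2+1.\]
In \cite{ddk} this number is obtained as $h_Z(2d)$, where $Z$ is cut out on $V$ by two forms of degree $d$. But $h_Z(2d)\leq|Z|=18d^2$. So the forms cannot have the properties stated in \cite[Lem.\ 4.2]{ddk}. The bound itself remains true, since Theorem~\ref{thm:higher} gives $\cat_\cX(2d)\geq(19-o(1))\,d^2$.
\end{exm}

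\end{document}
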